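# Local circuits without exit and fixed points in Boolean networks

Claude

*Autonomous unpublished manuscript*

**Abstract:** The discrete Jacobian matrix of a map $F:\{0,1\}^n\to\{0,1\}^n$ at a point $x$ defines a signed directed graph $G_F(x)$. Suppose that none of these graphs has a negative circuit. It is known that $F$ may have no fixed point, but that it has one if the graphs have no circuit at all (Shih and Dong), or if all their out-degrees are at most one (Richard). We prove a theorem that contains both results: it is enough that the vertices lying on circuits have out-degree one, and that no vertex has three successors lying on circuits. We also prove that $F$ has a fixed point when all the circuits are positive loops, and that it may have none when the circuits are only assumed to be positive and pairwise disjoint.

# 1 Introduction

Shih and Dong [12] proved a Boolean analogue of the Jacobian conjecture, in which a global property of a map, the existence of a unique fixed point, is deduced from its discrete Jacobian matrices. We begin by recalling this result in the language of graphs.

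Write $[n]=\{1,\dots,n\}$, and let $F=(f_1,\dots,f_n)$ be a map from $\{0,1\}^n$ to itself. For $x\in\{0,1\}^n$ and $i,j\in[n]$, put

$$f_{ij}(x)=f_i(x_1,\dots,x_{j-1},1,x_{j+1},\dots,x_n)-f_i(x_1,\dots,x_{j-1},0,x_{j+1},\dots,x_n).$$

The *local interaction graph* $G_F(x)$ has vertex set $[n]$, and an arc $j\to i$ of sign $f_{ij}(x)$ whenever $f_{ij}(x)\ne0$. We then call $i$ a *successor* of $j$. *Circuits* are directed and have no repeated vertex, and a *loop* is a circuit of length one. The sign of a circuit is the product of the signs of its arcs.

**Theorem 1 (Shih and Dong [12])** *If no graph $G_F(x)$ has a circuit, then $F$ has a unique fixed point.*

Uniqueness depends only on the positive circuits:

**Theorem 2 (Remy, Ruet and Thieffry [6])** *If no graph $G_F(x)$ has a positive circuit, then $F$ has at most one fixed point.*

Richard asked whether existence depends, in the same way, only on the negative circuits. He showed that it does for the maps that are non-expansive for the Hamming distance:

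**Theorem 3 (Richard [8])** *If no graph $G_F(x)$ has a negative circuit or a vertex of out-degree greater than one, then $F$ has a fixed point.*

The general answer is negative. The first counterexample is due to Ruet [11], and it is now known that there are counterexamples with $n=6$ and none with $n\le5$ (see [14] and the references therein). Moreover, all the local out-degrees in Ruet's example are at most two (Remark 1 below). So the bound in Theorem 3 cannot be raised, and the remaining problem is to find which vertices must obey it.

On the positive side, Richard [8] also obtained a fixed point when there is no local negative circuit and one vertex meets all the local positive circuits, and conjunctive networks are studied in [10]. The closest work to ours is [9], where Theorems 1 and 3 are each strengthened in terms of forbidden subnetworks. However, the two results remain separate there. The first forces every subnetwork to have exactly one fixed point, and the second still assumes that $F$ is non-expansive.

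Our main result restricts the out-degrees only on and next to the circuits. Consider the following two properties, each required for all $x\in\{0,1\}^n$:

$$\text{every vertex that lies on a circuit of }G_F(x)\text{ has out-degree one in }G_F(x);\tag{$\mathfrak P_1$}$$

$$\text{every vertex of }G_F(x)\text{ has at most two successors that lie on circuits of }G_F(x).\tag{$\mathfrak P_2$}$$

**Theorem 4** *If $F$ has the properties $\mathfrak P_1$ and $\mathfrak P_2$, and if no graph $G_F(x)$ has a negative circuit, then $F$ has a fixed point.*

Both properties hold trivially under the hypothesis of Theorem 1 and under that of Theorem 3. So Theorem 4 contains Theorem 3 and the existence part of Theorem 1. In particular, the bound of Theorem 3 is needed only for the vertices from which a circuit can be reached. The generalization is strict: the map $(0,\,x_1\wedge x_2,\,x_1\wedge x_3)$ satisfies the hypotheses of Theorem 4, although it is expansive, has two disjoint local circuits, and has a subnetwork with four fixed points.

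We actually prove a more precise statement. A *subnetwork* of $F$ is obtained by fixing the values of some components (possibly none, but not all) and keeping the functions of the other components. It is *circular* if all its local interaction graphs are equal to one and the same circuit, which passes through all its vertices. It is then *positive* or *negative* according to the sign of this circuit. An *asynchronous path* is a sequence of points in which each step, from a point $x$, changes one component $i$ such that $f_i(x)\neq x_i$.

**Theorem 5** *Suppose that $F$ has the properties $\mathfrak P_1$ and $\mathfrak P_2$. Then every subnetwork of $F$ has a fixed point if and only if $F$ has no negative circular subnetwork. In that case, from every point there is an asynchronous path to a fixed point that changes each component at most once.*

For non-expansive maps, this equivalence is the result of [9] mentioned above. Theorem 5 implies Theorem 4, because a negative circular subnetwork with $p$ components gives a negative circuit of length $p$ common to $2^p$ of the graphs $G_F(x)$. It also shows that, under the hypotheses of Theorem 4, the asynchronous dynamics has no cyclic attractor.

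The property $\mathfrak P_1$ says that no arc leaves a circuit. Our second result shows that such exits are harmless when all the circuits are loops. It is another generalization of Theorem 1.

**Theorem 6** *Suppose that every circuit of every graph $G_F(x)$ is a positive loop, and let $\ell(x)$ be the number of loops of $G_F(x)$. Then*

$$\sum_{x\,:\,F(x)=x}2^{-\ell(x)}=1.$$

*In particular, $F$ has a fixed point.*

Under the hypotheses of Theorems 1, 3, 4 and 6, the circuits of each $G_F(x)$ are pairwise disjoint. Equivalently, the unsigned adjacency matrix of $G_F(x)$ has spectral radius at most one. One might hope that this condition, together with the absence of negative circuits, is sufficient. It is not:

**Theorem 7** *There is a map $F:\{0,1\}^8\to\{0,1\}^8$ without fixed point such that each graph $G_F(x)$ has at most two circuits, which are positive and have no common vertex.*

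The property $\mathfrak P_1$ cannot be removed from Theorem 4, and $\mathfrak P_2$ cannot be removed from Theorem 5 (Remarks 1 and 2). We have not been able to decide the remaining case:

**Question 1** *Does Theorem 4 hold without the property $\mathfrak P_2$?*

Section 2 introduces the notation and a counting formula. Theorems 4 and 5 are proved in Section 3, Theorem 6 in Section 4, and Theorem 7 in Section 5. The proofs do not rely on Theorems 1, 2 or 3.

# 2 Preliminaries

For $I\subseteq[n]$, let $\overline x^I$ be the point obtained from $x$ by changing the components in $I$. We abbreviate $\overline x^{\{i\}}$ to $\overline x^i$ and $\overline x^{[n]}$ to $\overline x$, and we call $x$ and $\overline x$ *antipodal*. We put

$$U(x)=\{i\in[n]: f_i(x)\ne x_i\},$$

so that $x$ is a fixed point if and only if $U(x)=\emptyset$. If $O_j(x)$ denotes the set of successors of $j$ in $G_F(x)$, and $\triangle$ the symmetric difference, then

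$$U(\overline x^j)=U(x)\,\triangle\,\{j\}\,\triangle\,O_j(x).\tag{1}$$

A *subcube* with *free set* $I$ is a set of the form $Q=\{\overline x^J:J\subseteq I\}$. It is *proper* if $I\ne[n]$, and it is an *edge* if $|I|=1$. A point $y\in Q$ is *stable in $Q$* if $U(y)\cap I=\emptyset$. A point that is stable in $Q$ is also stable in every subcube of $Q$ that contains it.

If $I\neq\emptyset$, we identify $Q$ with $\{0,1\}^I$ and denote by $F^Q$ the subnetwork $(f_i)_{i\in I}$ on $Q$. Its fixed points are the stable points of $Q$. Its local interaction graph at $y\in Q$ is the subgraph of $G_F(y)$ induced by $I$. Hence $F^Q$ inherits the property $\mathfrak P_2$ from $F$. In a circular subnetwork, each function copies or negates the preceding component on the circuit. Such a subnetwork therefore has two fixed points if it is positive, and none if it is negative.

We now relate stable points to the values of $U$. For $Z,S\subseteq[n]$, define

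$$N(Z)=|\{x:U(x)=Z\}|,\qquad e(S)=|\{x:U(x)\cap S=\emptyset\}|-2^{n-|S|}.$$

There are $2^{n-|S|}$ subcubes with free set $S$, and $e(S)$ is the sum, over these subcubes, of the number of stable points minus one. For all $Y\subseteq[n]$ we have $\sum_{Z\subseteq Y}N(Z)=2^{|Y|}+e([n]\setminus Y)$. Möbius inversion gives

$$N(Z)=1+\sum_{Y\subseteq Z}(-1)^{|Z\setminus Y|}\,e([n]\setminus Y).\tag{2}$$

We say that $F$ is *critical* if every proper subcube has exactly one stable point, while the number of fixed points of $F$ is not one. For $n\ge2$, these maps are the pseudo unique sink orientations of Bosshard and Gärtner [1]. The next lemma is known (see [9], [1] and [13]). We include a short proof.

**Lemma 1** *Let $F$ be critical, and let $x,y\in\{0,1\}^n$.*

*(a) If $y\ne x$ and $y\ne\overline x$, then $U(x)\,\triangle\,U(y)$ contains an index $i$ such that $x_i\ne y_i$.*

*(b) $U(\overline x)=U(x)$.*

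*(c) Every vertex of $G_F(x)$ has odd out-degree.*

**Proof** – Let $D=\{i:x_i\neq y_i\}$ with $x,y$ as in (a), and let $Q$ be the subcube with free set $D$ that contains $x$ and $y$. Since $Q$ is proper, all its subcubes have exactly one stable point. So (2), applied to $F^Q$, shows that $z\mapsto U(z)\cap D$ is injective on $Q$. This proves (a).

By (a), two distinct points with the same value of $U$ are antipodal. In particular $F$ has zero or two fixed points, so $\delta=e([n])$ equals $-1$ or $1$. All the other values of $e$ are zero, and (2) becomes $N(Z)=1+(-1)^{|Z|}\delta$. Thus every value taken by $U$ is taken twice, which gives (b). Furthermore, the parity of $|U(x)|$ does not depend on $x$, and (c) follows from (1). $\square$

# 3 Proof of Theorems 4 and 5

The proof rests on the following notion. A subcube $Q$ is *regular* if it has at least one stable point, and if $U$ takes the same value at all its stable points. Thus $Q$ may have many stable points, provided that the components outside its free set do not distinguish them. A subcube reduced to one point is regular.

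The main step is to show, for an arbitrary map, that regularity can first fail only on a critical subnetwork.

**Lemma 2** *Suppose that every proper subcube is regular, and that $F$ has either no fixed point or exactly two, which are antipodal. Then $F$ is critical.*

**Proof** – We use induction on $n$. For $n=1$ the proper subcubes are points, and there is nothing to prove. Let $n\ge2$.

We eliminate one component at a time, in the manner of the reductions of [5] and the inherited orientations of [13]. Fix $i\in[n]$, and let $p_i$ be the projection that deletes the $i$th component. For $u\in\{0,1\}^{[n]\setminus\{i\}}$, the edge $p_i^{-1}(u)$ is a proper subcube, so it is regular. Let $U'(u)\subseteq[n]\setminus\{i\}$ be the value of $U$ at its stable points, and define

$$F'(u)=\overline u^{\,U'(u)}.$$

Let $R$ be a subcube of $\{0,1\}^{[n]\setminus\{i\}}$ with free set $J$. Then $p_i^{-1}(R)$ is a subcube with free set $J\cup\{i\}$, and it is proper if and only if $R$ is proper. By the definition of $U'$, the stable points of $R$ for $F'$ are exactly the projections of the stable points $x$ of $p_i^{-1}(R)$ for $F$, and $U'(p_i(x))=U(x)$ for these points. Consequently, every proper subcube is regular for $F'$, and $F'$ has either no fixed point or exactly two, which are antipodal. By induction, $F'$ is critical. We have therefore shown that, for every $i\in[n]$,

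$$\text{the stable points of a proper subcube in which $i$ is free all have the same image under }p_i.\tag{3}$$

**Claim 1** *A proper subcube with at least two free indices has exactly one stable point.*

*Proof* – It has at least one, since it is regular. By (3), applied to two different free indices, it has at most one. $\square$

It remains to treat the edges. Each of them has one or two stable points. Let $d_k$ be the number of edges with free set $\{k\}$ that have two.

**Claim 2** *$N([n]\setminus\{k\})\ge2d_k$ for all $k\in[n]$.*

*Proof* – Suppose that $x$ and $\overline x^k$ are both stable in the edge that they form. By regularity, $U(x)=U(\overline x^k)$, and this set does not contain $k$. Suppose that it misses another index $i$. Then $x$ and $\overline x^k$ are both stable in the subcube with free set $\{i,k\}$ that contains them. If $n\ge3$, this contradicts Claim 1. If $n=2$, they are two fixed points that are not antipodal, which is also impossible. So both points have $U=[n]\setminus\{k\}$, and the claim follows. $\square$

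By Claim 1, the only values of $e$ that can be nonzero are $e(\{k\})=d_k$ and $e([n])=\pm1$. Put $\sigma=(-1)^ne([n])$. Formula (2) gives

$$N([n])=1+\sigma-\sum_{k=1}^nd_k,\qquad N([n]\setminus\{k\})=1-\sigma+d_k.$$

If $\sigma=-1$, the first equality and $N([n])\ge0$ show that all the $d_k$ are zero. If $\sigma=1$, the second equality and Claim 2 give $d_k\ge2d_k$, and again all the $d_k$ are zero. So every edge has exactly one stable point, and $F$ is critical. $\square$

**Lemma 3** *Let $F$ be any map, and let $Q$ be a non-regular subcube that is minimal for inclusion. Then $F^Q$ is critical.*

**Proof** – The free set of $Q$ is not empty. Every subcube strictly contained in $Q$ is regular for $F$, hence also for $F^Q$. If $Q$ has no stable point, Lemma 2 applies to $F^Q$.

Otherwise, $Q$ has stable points $x,y$ with $U(x)\ne U(y)$. Two stable points of $Q$ that are not antipodal in $Q$ are stable in a smaller subcube, so they have the same value of $U$. Hence $x$ and $y$ are antipodal in $Q$. A third stable point $z$ would be antipodal to neither of them, and would give $U(x)=U(z)=U(y)$. So $x$ and $y$ are the only fixed points of $F^Q$, and Lemma 2 applies again. $\square$

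The next lemma was proved in [9] for non-expansive maps.

**Lemma 4** *A critical map with the property $\mathfrak P_2$ is circular.*

**Proof** – If $n=1$, a critical map is the identity or the negation, and both are circular. Let $n\ge2$. Every edge has exactly one stable point, so no graph $G_F(x)$ has a loop.

**Claim 3** *There are no distinct vertices $j,l$ and no vertex $i$ such that $O_j(x)=O_l(x)=\{i\}$.*

*Proof* – Suppose the contrary. Since there is no loop, $i\notin\{j,l\}$, so $n\ge3$. Let $y=\overline x^j$, and let $z$ be the point antipodal to $\overline x^l$. The points $y$ and $z$ agree exactly in the components $j$ and $l$, so they are neither equal nor antipodal. By Lemma 1(b) and (1),

$$U(y)\,\triangle\,U(z)=U(\overline x^j)\,\triangle\,U(\overline x^l)=\{j,l\}.$$

This contradicts Lemma 1(a). $\square$

**Claim 4** *For every $x$, there is a permutation $\pi_x$ of $[n]$ such that $O_j(x)=\{\pi_x(j)\}$ for all $j$.*

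*Proof* – Let $T$ be the set of vertices $j$ of $G_F(x)$ such that every vertex reachable from $j$, including $j$ itself, has out-degree one. The successor of a vertex of $T$ is in $T$, and by Claim 3 the successor map is a permutation of $T$. In particular, every vertex of $T$ lies on a circuit.

Suppose that $T\neq[n]$. Let $K$ be a strongly connected component of $G_F(x)-T$ that no arc of $G_F(x)-T$ leaves. All the successors of the vertices of $K$ are in $K\cup T$. If $|K|\ge2$, every vertex of $K$ lies on a circuit. If $|K|=1$, the successors of its vertex are in $T$, since there is no loop. In both cases, all the successors of the vertices of $K$ lie on circuits. By $\mathfrak P_2$ and Lemma 1(c), every vertex of $K$ then has out-degree one. Hence $K\subseteq T$, a contradiction. $\square$

We now show that $\pi_x$ does not depend on $x$. Let $j\in[n]$. Clearly $\pi_{\overline x^j}(j)=\pi_x(j)$. For $l\ne j$, we can pass from $x$ to $\overline x^{\{j,l\}}$ by changing either $j$ or $l$ first. In both cases $F$ changes in two distinct components, and comparing them gives

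$$\{\pi_x(j),\,\pi_{\overline x^j}(l)\}=\{\pi_x(l),\,\pi_{\overline x^l}(j)\}.$$

Since $\pi_x(l)\ne\pi_x(j)$, we get $\pi_{\overline x^j}(l)=\pi_x(l)$. Thus all the $\pi_x$ are equal to one permutation $\pi$, and each function $f_{\pi(j)}$ is $x_j$ or its negation.

A subcube whose free set is a cycle of $\pi$ carries a circular subnetwork, so it has zero or two stable points. Since $F$ is critical, such a subcube is not proper. Hence $\pi$ has only one cycle, and $F$ is circular. $\square$

**Proof of Theorem 5** – A negative circular subnetwork has no fixed point, which gives one implication. Conversely, suppose that $F$ has no negative circular subnetwork. We show that every subcube is regular.

If not, let $Q$ be a minimal non-regular subcube, with free set $I$. By Lemmas 3 and 4, $F^Q$ is circular. It is positive by hypothesis, so $Q$ has stable points. For every $x\in Q$, the set $I$ is the vertex set of a circuit of $G_F(x)$, and by $\mathfrak P_1$ no arc of $G_F(x)$ leaves $I$. Therefore $f_i$ is constant on $Q$ for every $i\notin I$, and so $U(x)\setminus I$ is constant on $Q$. All the stable points of $Q$ thus have the same value of $U$, and $Q$ is regular, a contradiction.

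Hence every subnetwork has a fixed point. Let $y$ be a fixed point of $F$, let $x$ be a point that is not fixed, and let $D=\{i:x_i\ne y_i\}$. If $U(x)\cap D=\emptyset$, then $x$ and $y$ are stable in the same subcube with free set $D$, and regularity gives $U(x)=U(y)=\emptyset$, which is false. So there is an asynchronous step from $x$ that changes a component in $D$. Repeating this argument with the same $y$, we reach a fixed point without changing any component twice. $\square$

As explained in the introduction, Theorem 4 follows.

**Remark 1** Ruet's map [11, Theorem A] has twelve components $a_i,b_i,c_i$, with $i\in\mathbb Z/4\mathbb Z$, whose functions are respectively

$$\overline{c_{i-1}}\wedge\overline{a_{i-2}}\wedge\overline{b_{i-2}},\qquad a_i,\qquad a_i\wedge b_i.$$

He proves that it has no fixed point and no local negative circuit. The possible successors of $a_i$ are $b_i$, $c_i$ and $a_{i+2}$. The second requires $b_i=1$ and the third requires $b_i=0$. The other vertices have at most two possible successors. So all the local out-degrees are at most two, and $\mathfrak P_2$ holds. Thus $\mathfrak P_1$ cannot be removed from Theorem 4.

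**Remark 2** Identify $\{0,1\}$ with $\{-1,1\}$, and define $F(s)=\operatorname{sign}(Ms)$ componentwise, where

$$M=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}.$$

Since $M$ is skew-symmetric, $s^{\mathsf T}Ms=0$, so $F$ has no fixed point. There are no loops, and if $\{i,j,k,l\}=[4]$, then $j\to i$ is an arc of $G_F(s)$ if and only if $M_{ik}s_k+M_{il}s_l=0$. The rows of $M$ are orthogonal, so exactly one of $j\to i$ and $i\to j$ is an arc. Every in-degree is $0$ or $2$. Hence $G_F(s)$ consists of a circuit of length three and a fourth vertex with an arc to each of the other three.

Thus $\mathfrak P_1$ holds. A given vertex has in-degree zero for only two of the eight values of the other components, so $F$ has no circular subnetwork. Therefore "two" cannot be replaced by "three" in $\mathfrak P_2$ for Theorem 5. This map does not answer Question 1: since $n\le5$, it has a local negative circuit by [14].

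# 4 Proof of Theorem 6

For $a\in\{0,1\}^n$, define the map $F^a=(f^a_1,\dots,f^a_n)$ by

$$f^a_i(x)=f_i(x_1,\dots,x_{i-1},a_i,x_{i+1},\dots,x_n).$$

The local interaction graphs of $F^a$ have no loop. They may have longer circuits, but we shall need to examine only one point in each subcube.

**Lemma 5** *If all the circuits of the graphs $G_F(x)$ are loops, then $F^a$ has a unique fixed point for every $a$.*

**Proof** – Suppose not. Let $Q$ be a minimal subcube whose number of stable points for $F^a$ is not one, and let $I$ be its free set. Then $(F^a)^Q$ is critical. Let $b$ be the point of $Q$ such that $b_i=a_i$ for all $i\in I$. By Lemma 1(c), every vertex of the local interaction graph of $(F^a)^Q$ at $b$ has a successor. So this graph has a circuit, whose length is at least two.

For distinct $i,j\in I$, the $i$th component of both $b$ and $\overline b^j$ is $a_i$, so $f^a_i$ and $f_i$ agree at these two points. The circuit is therefore a circuit of $G_F(b)$, a contradiction. $\square$

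Now let $F$ be as in Theorem 6, and let $L(x)$ be the set of vertices that have a loop in $G_F(x)$. If $i\notin L(x)$, then $f^a_i(x)=f_i(x)$. If $i\in L(x)$, the loop is positive, so $f_i(x)=x_i$ and $f^a_i(x)=a_i$. It follows that

$$F^a(x)=x\iff F(x)=x\ \text{ and }\ a_i=x_i\text{ for all }i\in L(x).$$

We count the pairs $(a,x)$ such that $F^a(x)=x$ in two ways. By Lemma 5 there are $2^n$ of them. By the equivalence above, each fixed point $x$ of $F$ occurs in $2^{n-\ell(x)}$ pairs, and no other point occurs. Dividing by $2^n$ proves the theorem. $\square$

# 5 Proof of Theorem 7

We couple two blocks of four components. Each block carries a positive circuit, and each drives the other in a rotating pattern, as in Richard's multivalued counterexample [7]. The coupling is arranged so that the two influences are never present in the same local graph.

For $u\in\{0,1\}^4$, with indices taken modulo $4$, define three maps $C$, $R$ and $S$ by

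$$C(u)_i=u_{i-1},\qquad R(u)_i=u_{i-1}\wedge\overline{u_{i+1}}\wedge\overline{u_{i+2}},\qquad S(u)=\overline{R(\overline u)}.$$

(The map $R$ comes from a standard construction of unique sink orientations, which reverses the edges of a matching in the uniform orientation of the cube; see [4].) Write $\mathbf 0=0000$ and $\mathbf 1=1111$. Let $A$ be the set of points with at most one component equal to $1$, and $B$ the set of points with at least three.

**Lemma 6** *The maps $C$, $R$ and $S$ have the following properties.*

*(a) $R=C$ on $A$, and $S=C$ on $B$.*

*(b) The fixed points of $C$ are $\mathbf 0$ and $\mathbf 1$. The only fixed point of $R$ is $\mathbf 0$, and that of $S$ is $\mathbf 1$.*

*(c) Each local interaction graph of $C$, $R$ or $S$ has at most one circuit, and this circuit is positive.*

**Proof** – The statements about $C$ alone are clear. Those about $S$ follow from those about $R$, since $C(\overline u)=\overline{C(u)}$ and $G_S(u)=G_R(\overline u)$, signs included.

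If $u\in A$ and $u_{i-1}=1$, then $u_{i+1}=u_{i+2}=0$, which gives (a). In a fixed point of $R$, $u_i=1$ implies $u_{i-1}=1$, so this point is $\mathbf 0$ or $\mathbf 1$. As $R(\mathbf 0)=R(\mathbf 1)=\mathbf 0$, we get (b).

For (c), note that $j\to i$ is an arc of $G_R(u)$ exactly when $u_j$ occurs in $R(u)_i$ and the two other literals are true. Up to a rotation of the indices, there are six cases:

| $u$ | arcs of $G_R(u)$ |
|---|---|
| $0000$ | $1\to2,\ 2\to3,\ 3\to4,\ 4\to1$, all positive |
| $1000$ | $4\to1,\ 1\to2,\ 3\to2,\ 4\to2$ |
| $1100$ | $1\to3,\ 1\to2,\ 3\to2,\ 4\to2$ |
| $1010$ | $1\to4,\ 3\to2$ |
| $1110$ | $1\to3,\ 3\to2$ |
| $1111$ | none |

Only the first of these graphs has a circuit. $\square$

For $(u,v)\in\{0,1\}^4\times\{0,1\}^4$, let $F(u,v)=(u',v')$, where

$$u'=\begin{cases}S(u)&\text{if }v=\mathbf 0,\\ R(u)&\text{if }v=\mathbf 1,\\ C(u)&\text{otherwise,}\end{cases}\qquad\qquad v'=\begin{cases}R(v)&\text{if }u=\mathbf 0,\\ S(v)&\text{if }u=\mathbf 1,\\ C(v)&\text{otherwise.}\end{cases}$$

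Suppose that $(u,v)$ is a fixed point of $F$. By Lemma 6(b), $v\in\{\mathbf 0,\mathbf 1\}$. If $v=\mathbf 0$, then $u=S(u)$, so $u=\mathbf 1$, and then $v=S(v)$ gives $v=\mathbf 1$. If $v=\mathbf 1$, then $u=R(u)$, so $u=\mathbf 0$, and then $v=R(v)$ gives $v=\mathbf 0$. Both cases are contradictory, so $F$ has no fixed point.

Suppose now that $G_F(u,v)$ has an arc from the second block to the first. Then changing one component of $v$ changes $u'$. Either $v\in A$ and $S(u)\neq C(u)$, or $v\in B$ and $R(u)\ne C(u)$. By Lemma 6(a),

$$(v\in A\text{ and }u\notin B)\quad\text{or}\quad(v\in B\text{ and }u\notin A).\tag{4}$$

In the same way, an arc from the first block to the second implies

$$(u\in A\text{ and }v\notin A)\quad\text{or}\quad(u\in B\text{ and }v\notin B).\tag{5}$$

If (4) and (5) both hold, then $u$ and $v$ both belong to the disjoint union $A\cup B$. By (4) they are in the same part, and by (5) they are in different parts, which is impossible.

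Hence every circuit of $G_F(u,v)$ is contained in one block. The graph induced by a block is a local interaction graph of $C$, $R$ or $S$. By Lemma 6(c), it has at most one circuit, which is positive. This proves the theorem. $\square$
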